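# Zoll families of immersed hypersurfaces and of higher codimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martins classified the manifolds carrying a locally trivial family of closed embedded hypersurfaces, one tangent to each hyperplane. We show that local triviality is automatic, and that embeddedness is automatic on the universal cover. This answers two questions of Lange. We also extend the sphere/projective space dichotomy to families of $k$-dimensional submanifolds of an $m$-manifold, for $2\le k\le\max(4,m/2)$.

## 1. Introduction

Throughout, $M$ is a smooth connected manifold of dimension $m\ge3$, not assumed compact. Let $\mu:G_k(M)\to M$ be the bundle of unoriented tangent $k$-planes. An immersed $k$-manifold $\Sigma$ has a *Gauss lift* $y\mapsto T_y\Sigma$ to $G_k(M)$.

A *closed family* of $k$-manifolds is a smooth foliation of $G_k(M)$ whose leaves are Gauss lifts of closed connected immersed submanifolds, called its *members*. As in [La], the family is *Zoll* if the foliation is a fibre bundle $\nu:G_k(M)\to P$. It is *simple Zoll* if, in addition, the members are embedded.

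### Previous results

Zoll families of minimal hypersurfaces were introduced by Ambrozio, Marques and Neves [AMN]. The main theorem of Martins [Ma, Theorem A] states that a manifold with a simple Zoll family of hypersurfaces is diffeomorphic to $S^m$ or $\mathbb{RP}^m$.

Lange gave a shorter proof up to homeomorphism, and proved the following about closed families of hypersurfaces [La, Theorems 1.4, 1.5, 1.8].

- If $M$ is closed and the foliation is an orbifold fibre bundle, the family is Zoll.
- If $m$ is even, every Zoll family is simple.
- If the members are minimal for a Riemannian metric, the foliation is an orbifold fibre bundle.

He left two questions open [La, Questions 1.10, 1.11]. Does an odd-dimensional sphere carry a Zoll family of non-embedded hypersurfaces? Is every closed family of hypersurfaces in a closed manifold an orbifold fibre bundle? The second is known for closed surfaces by Epstein's theorem [Ep], but general compact foliations can have leaves of unbounded volume [Su].

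I know of no earlier classification result for $2\le k\le m-2$.

### New results

**Theorem 1.** *Suppose $M$ carries a closed family of hypersurfaces.*

*(a) $M$ is closed and $\pi_1M$ is finite. The members lift to embedded spheres in the universal cover $\widetilde M$, where they form a simple Zoll family. The manifold $\widetilde M$ is homeomorphic to $S^m$.*

*(b) The family on $M$ is Zoll, and its members are diffeomorphic to $S^{m-1}$ or $\mathbb{RP}^{m-1}$.*

*(c) The members are embedded in $M$ if and only if $|\pi_1M|\le2$.*

So the answers to Lange's questions are no and yes, respectively. Martins' theorem now applies to $\widetilde M$, and to $M$ itself when $|\pi_1M|\le 2$, with neither embeddedness nor local triviality assumed. Its smooth conclusion is not used below. In dimension three, Theorem 1 and elliptization show that the manifolds with closed families of surfaces are exactly the spherical space forms.

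**Theorem 2.** *Suppose $M$ carries a simple Zoll family of $k$-manifolds, where $2\le k\le m-1$. Assume at least one of the following:*

*(i) $k\le4$;*

*(ii) $k\le m/2$;*

*(iii) $k=m-1$;*

*(iv) the members are homotopy equivalent to $S^k$ or to $\mathbb{RP}^k$.*

*Then $M$ is closed. Either $M$ and the members are homeomorphic to $S^m$ and $S^k$, or they are homotopy equivalent to $\mathbb{RP}^m$ and $\mathbb{RP}^k$.*

Case (iii) is the known one. Theorem 2 covers families of surfaces in every dimension, and all $k\ge2$ when $m\le6$. It fails for $k=1$, as the geodesics of $\mathbb{CP}^2$ show.

I do not know whether (iv) is automatic when $\max(4,m/2)<k<m-1$. No smooth classification is claimed in higher codimension.

Section 2 proves Theorem 1. Section 3, which is independent of Section 2, proves Theorem 2 under hypothesis (iv). Section 4 derives (iv) from the other hypotheses.

## 2. Hypersurfaces

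Put $n=m-1\ge2$. Pull the foliation back to the bundle $S^*M$ of cooriented hyperplanes. Its leaves are compact and are permuted by $z\mapsto-z$. Call a leaf *good* if it is simply connected, and *bad* otherwise.

To prove (a) we may pass to the orientation cover of $M$. Then the leaves and $S^*M$ are oriented, so holonomy preserves orientation.

### 2.1. Linear holonomy

We recall the projective structure on a Legendrian leaf (see [Pa], [Ma], [La]). Let $L$ be a leaf, let $\mathcal T$ be a small transversal at $z\in L$, and put $V=T_z\mathcal T$. For $g\in\pi_1L$, let $h_g$ be the holonomy germ and $\rho(g)\in GL(V)$ its derivative.

Extend $\mu|_L$ to a local diffeomorphism
$$e:L\times(-\varepsilon,\varepsilon)\to M$$
compatible with the coorientation. Over any compact part of the universal cover $\widetilde L$, the leaf through a point $\tau\in\mathcal T$ close to $z$ is the Gauss lift of the graph of a function $u_\tau$. Differentiating at $\tau=z$ in the direction $v\in V$ gives a function $\phi_v$ on $\widetilde L$. We have
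$$u_{h_g\tau}=u_\tau\circ g^{-1},\qquad \phi_{\rho(g)v}=\phi_v\circ g^{-1}.$$

The 1-jets at a point $y\in\widetilde L$ form a transversal, and $\tau\mapsto(u_\tau(y),du_\tau(y))$ is a holonomy map to it. Hence
$$v\longmapsto(\phi_v(y),d\phi_v(y))\ \text{ is an isomorphism for every }y.\tag{1}$$
It follows that
$$D:\widetilde L\to S(V^*),\qquad D(y)=[\,v\mapsto\phi_v(y)\,],$$
is an equivariant local diffeomorphism. In particular, good leaves are diffeomorphic to $S^n$, and a leaf with trivial $\rho$ is good.

**Lemma 2.1.** *All eigenvalues of $\rho(g)$ have modulus one. If $L$ is bad, the fixed space $W$ of $\rho$ has codimension at least two in $V$.*

*Proof.* Suppose an eigenvalue lies off the unit circle. After possibly inverting $g$, the stable manifold theorem gives $\tau\ne z$ with $h_g^i\tau\to z$. This is impossible, because a compact leaf meets a compact piece of $\mathcal T$ in a finite set.

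If $L$ is bad, then $W\ne V$. Suppose $W$ is a hyperplane, and choose $v\notin W$. The action on $V/W$ is positive and of modulus one, hence trivial. Thus
$$\phi_v\circ g-\phi_v=\phi_{w_g}$$
for a homomorphism $g\mapsto w_g\in W$. Define $F:L\to W^*$ by $F(y)(w)=\phi_w(y)$. By (1), the zeros of $F$ are nondegenerate. Away from them, $(F/|F|,\phi_v/|F|)$ is a local diffeomorphism from $\widetilde L$ to $S^{n-1}\times\mathbb R$.

Suppose $F$ has a zero. Remove the small balls $\{|F|<\delta\}$ from $L$. On the remainder, $F/|F|$ is a proper submersion that maps each boundary sphere diffeomorphically onto $S^{n-1}$. The fibre arcs starting on one boundary sphere fill an open and closed subset, diffeomorphic to $S^{n-1}\times[0,1]$. So $L$ is a union of two discs and is good, a contradiction.

Suppose $F$ has no zero. Then $F/|F|:L\to S^{n-1}$ is a fibre bundle whose fibres are unions of circles. Orient these circles so that $\phi_v/|F|$ increases along them. Since $L$ is connected, they are all freely homotopic to one loop $g$. Along a circle over $\theta\in S^{n-1}$, the total increase is $\theta(w_g)$. Therefore $\theta(w_g)>0$ for every $\theta\in S^{n-1}$, which is absurd. ∎

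Call a closed set *thin* if it lies in a countable union of submanifolds of codimension at least two. By transversality, the complement of a thin set in a connected manifold is dense and connected, and its inclusion is surjective on $\pi_1$.

**Lemma 2.2.** *The union of the bad leaves is thin. Every fibre $S_x^*M$ meets a good leaf.*

*Proof.* The union is closed by Reeb stability. Take a countable foliated atlas. There are countably many finite tuples $(h_1,\dots,h_r)$ of compositions of its transverse transition maps.

By Lemma 2.1, each bad point of a chart transversal is a common fixed point of some tuple at which $\bigcap_i\ker(dh_i-1)$ has codimension at least two. Near such a point, the common fixed set of that tuple lies in a submanifold of codimension two. For each tuple, countably many such neighbourhoods cover these points. So the bad points are thin in every chart transversal, which proves the first claim.

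The fibre $S_x^*M$ immerses with codimension one in the local leaf spaces. This gives the second claim. ∎

### 2.2. Good leaves are embedded

**Proposition 2.3.** *The lifts of good leaves to $S^*\widetilde M$ project to embedded spheres in $\widetilde M$. Any two of these spheres meet.*

*Proof.* Let $S_0\subset S^*\widetilde M$ be the union of these lifts. Its complement is thin. By Reeb stability, its leaves are the fibres $L_\sigma$ of an $S^n$-bundle $\nu:S_0\to Q$ over a connected $m$-manifold. Reversing coorientations gives an involution $\sigma\mapsto-\sigma$ of $Q$. Put $\Gamma=\pi_1S_0=\pi_1Q$ and
$$Z=S_0\times_{\widetilde M}S_0,\qquad Q^{(2)}=\{(\sigma,\tau)\in Q\times Q:\tau\ne\pm\sigma\}.$$
Let $Z'\subset Z$ be the preimage of $Q^{(2)}$.

The manifold $Z$ is connected, since its complement in $S^*\widetilde M\times_{\widetilde M}S^*\widetilde M$ is thin. Distinct hyperplanes are transverse, so $\nu\times\nu:Z\to Q\times Q$ is a submersion away from the submanifolds $\{z'=\pm z\}$. These have codimension $n\ge2$. Thus $Z\setminus Z'$ is thin, and $Z'$ is connected.

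As $m\ge3$, the space $Q^{(2)}$ is connected with fundamental group $\Gamma\times\Gamma$. The proper submersion $Z'\to Q^{(2)}$ is therefore a fibre bundle, with nonempty fibres $L_\sigma\times_{\widetilde M}L_\tau$. This proves that any two of the spheres meet.

*The fibres are connected.* It suffices to show that the image $H$ of $\pi_1Z$ is all of $\Gamma\times\Gamma$. Take the base point on the diagonal of $Z$. Then $H$ contains the diagonal subgroup, so
$$K=\{g\in\Gamma:(g,1)\in H\}$$
is normal in $\Gamma$.

By Lemma 2.2, $\widetilde M$ is covered by balls $O$ over which $S_0$ has a section $s$. If $\ell$ is a loop in $S_0|_O$ based on $s(O)$, then $(\ell,s\mu\ell)$ is a loop in $Z$ whose second component is contractible. Hence $[\ell]\in K$. So the principal $\Gamma/K$-covering of $S_0$ is trivial over each $S_0|_O$.

For every connected open set $O'\subset\widetilde M$, the set $S_0|_{O'}$ is connected. The transition functions of the covering therefore descend to $\widetilde M$. Since $\widetilde M$ is simply connected, the covering is trivial. Thus $K=\Gamma$ and $H=\Gamma\times\Gamma$.

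*Embeddedness.* Suppose that distinct points $z,z'\in L_\sigma$ have the same image in $\widetilde M$. Tilt the hyperplane $z$ slightly, keeping its base point. We obtain a leaf $L_\tau$ with $\tau\ne\pm\sigma$, given by the graph of a small function $u$ on $L_\sigma$ with $u(z)=0$. The fibre over $(\sigma,\tau)$ is
$$\{(y,y')\in L_\sigma\times L_\sigma:\ e(y,0)=e(y',u(y'))\}.$$
Its subset $\{(y,y):u(y)=0\}$ is closed. It is also open, because $e$ is locally injective. It contains $(z,z)$ and omits the point $(z',z)$ of the fibre. This contradicts connectedness. ∎

All deck translates of one compact sphere meet that sphere, so $\pi_1M$ is finite. The lifted foliation is thus again a closed family. **In §2.3 we assume that $M$ is simply connected.**

### 2.3. There are no bad leaves

A good member separates $M$. A path from $\sigma$ to $-\sigma$ in $Q$ extends to a compactly supported isotopy of $M$ whose end map exchanges the two sides. Hence $M$ is compact. This use of a reversing isotopy is from [Ma] and [La].

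Every member is embedded. Indeed, a self-intersection would be transverse, and would persist on nearby good members, which are dense. Members are two-sided since $\pi_1M=1$, so we may identify each leaf with its image in $M$.

**Lemma 2.4.** *A bad member has a product neighbourhood in $M$ foliated by bad members.*

*Proof.* Suppose $w=\rho(g)v-v\ne0$ and $\phi_w$ has a zero. By (1), that zero is regular. Take a curve $\tau(s)$ in $\mathcal T$ with $\tau(0)=z$ and $\tau'(0)=v$. Then
$$s^{-1}\big(u_{h_g\tau(s)}-u_{\tau(s)}\big)\to\phi_w\quad\text{in }C^1_{\rm loc}.$$
For small $s\neq0$, two sheets of one member cross, which is impossible. So $\phi_w$ vanishes nowhere. Evaluation at a point is then injective on the image of $\rho(g)-1$, so this map has rank at most one.

The differences $\rho(g)-\rho(g')$ also have rank at most one. By linear algebra, the nonzero maps $\rho(g)-1$ have either a common kernel or a common image. Lemma 2.1 excludes a common kernel. Therefore
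$$\rho(g)v=v+\ell_g(v)\,w$$
for a fixed $w$ with $\phi_w>0$ and linear forms $\ell_g$. Since $\det\rho(g)=1$, we have $\ell_g(w)=0$.

Now $D$ takes values in the affine space $\{\xi\in V^*:\xi(w)=1\}$, on which $g$ acts as translation by $-\ell_g$. So $L$ inherits a complete flat metric, and $D$ is a diffeomorphism onto this affine space. Hence $L$ is a torus, and $\pi_1L$ has generators $g_1,\dots,g_n$ with $\ell_{g_1},\dots,\ell_{g_n}$ independent.

Fix $y_0\in\widetilde L$. The $n$ equations
$$u_{h_{g_i}\tau}(y_0)=u_\tau(y_0)$$
have independent differentials $\phi_w(y_0)\ell_{g_i}$ at $z$. They define a curve $\tau(s)$ with $\tau'(0)=w$. Two sheets of an embedded member through the same point coincide, so $h_{g_i}\tau(s)=\tau(s)$ for all $i$. Thus $u_{\tau(s)}$ descends to $L$. Its $s$-derivative at $0$ is $\phi_w>0$, so the graphs are tori foliating a neighbourhood of $L$. ∎

Suppose a bad member exists, and consider the compact domains bounded by bad members. By Lemma 2.4, each contains another in its interior. Choose such domains with $\Omega_{i+1}\subset\operatorname{int}\Omega_i$ and
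$$\operatorname{vol}\Omega_{i+1}\le\inf\{\operatorname{vol}\Omega:\Omega\subset\operatorname{int}\Omega_i\}+1/i,\tag{2}$$
where the infimum is over domains of the same kind.

Along a subsequence, suitable tangent planes of $\partial\Omega_i$ converge to a tangent plane of a bad member $\Sigma_0$. Every point of $\Sigma_0$ is then a limit of points of the $\partial\Omega_i$. So $\Sigma_0\subset\operatorname{int}\Omega_i$ for all $i$.

Let $\Sigma_s$, $|s|\le\delta$, be the foliation from Lemma 2.4. For large $i$ in the subsequence, $\partial\Omega_i$ enters this neighbourhood. At a point where $|s|$ is minimal, it is tangent to some $\Sigma_{s_i}$, and therefore equals it. We may assume that all $s_i>0$.

Let $\Omega'$ be the side of $\Sigma_{-\delta}$ not containing $\Sigma_0$. Every $\Omega_i$ contains $\Omega'\cup\{-\delta\le s\le0\}$ in its interior. This contradicts (2).

Hence all leaves are good and embedded, and $G_n(M)\to Q/\pm$ is a simple Zoll family of spheres. By Proposition 3.2 below (or [Ma], [La]), $M$ is homeomorphic to $S^m$. This proves (a).

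### 2.4. Proof of (b) and (c)

Return to a general $M$, and let $Q$ be the space of cooriented members in $\widetilde M$. Each side of such a member is acyclic, by Alexander duality. The Lefschetz fixed point theorem then shows that $\pi_1M$ acts freely on $Q$.

Suppose $g\sigma=-\sigma$ for some $g\in\pi_1M$. Then $g^2=1$, and $\kappa(z)=-gz$ is a free involution of $S^*\widetilde M$ preserving $L_\sigma$. Write $\bar\kappa$ for the induced involution of $Q$. The diffeomorphism $D:L_\sigma\to S(T_\sigma^*Q)$ conjugates $\kappa$ to $-(d\bar\kappa_\sigma)^*$, the sign coming from the reversed coorientation. A linear involution acting freely on a sphere is $-1$. So $d\bar\kappa_\sigma=1$, and $\bar\kappa$ is the identity on the connected manifold $Q$.

Thus the kernel of the action of $\pi_1M$ on $Q/\pm$ has order at most two, and the quotient group acts freely. The leaf space of the family on $M$ is therefore a manifold, and the projection to it is a proper submersion. Its fibres are $S^n$ or $\mathbb{RP}^n$. This proves (b).

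Since any two members in $\widetilde M$ meet, the members embed in $M$ exactly when that kernel is all of $\pi_1M$. This forces $|\pi_1M|\le2$.

Conversely, let $\pi_1M=\{1,g\}$. The two $S^n$-fibrations of $S^*\widetilde M$ show that $Q$ is $(n-1)$-connected, so it is a homotopy sphere. By Smith's theorem, the action of $\mathbb Z_2\times\mathbb Z_2$ generated by $g$ and $\sigma\mapsto-\sigma$ is not free. Hence $g\sigma=-\sigma$ for some $\sigma$, and $g$ lies in the kernel. This proves (c). ∎

## 3. From the members to the ambient manifold

Let $\nu:G_k(M)\to P$ be a simple Zoll family with $k\ge2$, and put $q=m-k$. The tautological bundle $\gamma$ is the vertical tangent bundle of $\nu$. For a submanifold $B\subset P$, the space $X_B=\nu^{-1}(B)$ embeds in $B\times M$, with normal bundle $N=\mu^*TM/\gamma$.

Fix $x\in M$, and regard $G=G_k(T_xM)$ as a submanifold of $P$. The point $x$ gives a section $s$ of $X_G\to G$. The bundles $\gamma_0=s^*\gamma$ and $N_0=s^*N$ are the usual complementary tautological bundles of the Grassmannian.

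A *pencil* is the set $B\cong\mathbb{RP}^q$ of planes in $G$ that contain a fixed $(k-1)$-plane $\Lambda$. Note that $\dim X_B=m$.

**Lemma 3.1.** *For a pencil $B$, the map $\mu:X_B\to M$ has a regular value with exactly one preimage. Consequently $M$ is closed, and $\pi_1\Sigma\to\pi_1M$ is onto for each member $\Sigma$.*

*Proof.* Use a chart centred at $x$, and identify a neighbourhood of $s(B)$ with a disc bundle in $\gamma_0$. Then $\mu(\Pi,v)=v+O(|v|^2)$.

Fix a unit vector $u\notin\Lambda$. Embeddedness gives $\mu^{-1}(x)\cap X_B=s(B)$. By compactness, for small $\varepsilon$ all preimages of $\varepsilon u$ lie in $\{|v|\le2\varepsilon\}$. The maps $\varepsilon^{-1}\mu(\Pi,\varepsilon v)$ converge in $C^1$ to $(\Pi,v)\mapsto v$, which has $u$ as a regular value with one preimage. This proves the first claim.

So $\mu$ has odd degree, and $M$ is compact. Any lift of $\mu$ to a connected cover of $M$ also has odd degree, hence is onto. Since some point has only one preimage, the cover has one sheet. Thus $\pi_1X_B\to\pi_1M$ is onto. Finally, $\pi_1X_B$ is generated by $\pi_1\Sigma$ and $s_*\pi_1B$, and $\mu s$ is constant. ∎

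### 3.1. Spherical members

**Proposition 3.2.** *If the members are homotopy spheres, then $M$ is homeomorphic to $S^m$.*

*Proof.* By Lemma 3.1, $M$ is closed and simply connected. By the generalized Poincaré conjecture, it suffices to show that $M$ is an $\mathbb F_p$-homology sphere for each prime $p$. Suppose it is not. Then there are classes $a,b\in H^{>0}(M;\mathbb F_p)$ whose product is the top class $[M]$.

Let $\mathcal O$ be the local system $H^k(\Sigma;\mathbb F_p)$ on $P$. It pulls back to the orientation system of both $\gamma$ and $N$.

**Case 1: $p=2$ or $q$ is even.** Let $B$ be a pencil. The bundle $X_B\setminus s(B)\to B$ has contractible fibres, so
$$H^*(X_B)=\nu^*H^*(B)\oplus s_!H^{*-k}(B;\mathcal O).$$
The Euler class of $\gamma_0|_B$ vanishes because $\Lambda\ne0$. Hence $s^*s_!=0$ and $\ker s^*=\operatorname{im}s_!$. By the projection formula, products of elements of $\ker s^*$ vanish. In particular $\mu^*[M]=\mu^*a\cdot\mu^*b=0$.

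If $q$ is even, then $TB\oplus\gamma_0$ is orientable, and so is $X_B$. In either case $\mu$ has degree $\pm1$ over $\mathbb F_p$, a contradiction.

**Case 2: $p$ and $q$ are odd.** Let $B_0\cong G_2(\mathbb R^{q+2})$ consist of the planes in $G$ containing a fixed $(k-2)$-plane. Its oriented double cover has cohomology $\mathbb F_p[e]/(e^{q+1})$, where $e$ is the Euler class of the tautological 2-plane bundle. Let $\wp=p_{(q-1)/2}(N)$ be the top Pontryagin class. On that cover $s^*\wp=\pm e^{q-1}$, so
$$s^*\wp\ne0\ \text{ in }H^*(B_0).\tag{3}$$

We claim that there is a closed manifold $B$ with
$$B_0\subset B\subset P,\qquad H^*(B;\mathcal O)=0.\tag{4}$$

If $k\ge3$, take the planes containing a suitable $(k-3)$-plane, so that $B\cong G_3(\mathbb R^{q+3})$. The deck transformation of the oriented Grassmannian is induced by $-I\in SO(q+3)$. It is homotopic to the identity, which gives (4).

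If $k=2$, take $B=P$. Let $E_+,E_-$ be the Poincaré polynomials of $G_2(M)$ with coefficients $\mathbb F_p$ and $\mathcal O$ respectively, and define $P_\pm$ likewise for $P$. Apply Leray–Hirsch on the oriented double covers, where $e=e(\gamma)$ is anti-invariant. For $\mu$, the basis $1,e,\dots,e^q$ gives $E_-=t^2E_+$. For $\nu$, the basis $1,e$ gives $E_\pm=P_\pm+t^2P_\mp$. Hence $P_-=t^4P_-$, so $P_-=0$. This proves (4).

Put $X=X_B$, $Y=B\times M$ and $W=Y\setminus X$. By (4), $H^*(Y;\mathcal O)=0$. By (4) and the Gysin sequence of the spherical fibration $\nu$,
$$\nu^*:H^*(B)\to H^*(X)\text{ is bijective},\qquad \nu_!\text{ is injective on }H^*(X;\mathcal O).\tag{5}$$

For $\mathcal A=\mathbb F_p$ or $\mathcal O$, there is an exact sequence
$$H^l(Y;\mathcal A)\to H^l(W;\mathcal A)\xrightarrow{\ r\ }H^{l-q+1}(X;\mathcal A\otimes\mathcal O)\xrightarrow{\ i_!\ }H^{l+1}(Y;\mathcal A).$$
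Here $r$ restricts to the sphere bundle $S(N)$ and integrates over its fibres. Choose $\lambda\in H^{q-1}(W;\mathcal O)$ with $r\lambda=2$.

The vertical Euler class $\epsilon$ of $S(N)$ has fibre integral $2$ and satisfies $\epsilon^2=\wp$. (For $q=1$, it is the tautological orientation, and $\wp=1$.) So $\lambda|_{S(N)}=\epsilon+u$ for some $u\in H^{q-1}(X;\mathcal O)$, and $r(\lambda^2)=4u$. Exactness gives $i_!u=0$. Integrating over $M$ gives $\nu_!u=0$, so $u=0$ by (5).

Hence $\lambda^2$ extends to a class $\eta\in H^*(Y)$. Moreover $\eta|_X=\wp$, because $H^*(X)\to H^*(S(N))$ is injective.

By (5), there are $a_0,b_0\in H^*(B)$ such that $a-a_0$ and $b-b_0$ vanish on $X$. They are therefore the images of classes $a',b'$ under the extension map $j:H_c^*(W)\to H^*(Y)$. The classes $j(\lambda a')$ and $j(\lambda b')$ lie in $H^*(Y;\mathcal O)=0$. Thus
$$0=j(\lambda a')\,j(\lambda b')=\eta\,(a-a_0)(b-b_0).$$

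On $B_0$ we have $a_0=s^*\mu^*a=0$, and likewise $b_0=0$. Restricting the last equation to $B_0\times M$ gives $s^*\wp\times[M]=0$. This contradicts (3). ∎

### 3.2. Projective members

We use two elementary facts, here and in Section 4.

**(A)** Let $H$ be the cohomology, over a field, of a closed $d$-manifold that is orientable over that field. Suppose multiplication by $c\in H^j$, with $j>0$, is injective in all degrees below $d$. Then $c$ generates $H$. Indeed, every nonzero $H^i$, including $H^0$, injects into $H^d$ by a power of $c$.

**(B)** Let $X\to B$ be a smooth bundle of closed manifolds with a section $s$. Suppose the fibre has mod 2 cohomology $\mathbb F_2[c]/(c^{r+1})$. The section forces the transgression of $c$ to vanish, so $c$ extends to $X$ with $s^*c=0$. By Leray–Hirsch, $1,\dots,c^r$ is a basis of $H^*(X)$ over $R=H^*(B)$. We have $s_!1=U(c)$ for a monic $U\in R[z]$ of degree $r$. The projection formula and Thom's formula give
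$$c\,U(c)=0,\qquad Sq(U(c))=w\cdot U(c),$$
where $w$ is the total Stiefel–Whitney class of the normal bundle of $s$.

**Proposition 3.3.** *If the members are homotopy equivalent to $\mathbb{RP}^k$, then $M$ is homotopy equivalent to $\mathbb{RP}^m$.*

*Proof.* It suffices to show that $H^1(M;\mathbb F_2)\ne0$. Then $\pi_1M=\mathbb Z_2$ by Lemma 3.1, and the preimages of the members form a simple Zoll family of homotopy spheres in $\widetilde M$. By Proposition 3.2, $M$ is the quotient of a sphere by a free involution, hence a homotopy $\mathbb{RP}^m$.

All coefficients below are $\mathbb F_2$.

**Step 1: characteristic classes.** Consider a bundle as in (B) whose fibre is a member. Write $t$ for $c$, and put $F(z)=zU(z)$, so that $H^*(X)=R[t]/(F(t))$.

Extend $Sq$ to $R[z]$ by $Sq\,z=z+z^2$. The monic polynomial $Sq\,F$ is divisible by $F(z)$ and invariant under $z\mapsto1+z$. The polynomials $F(z)$ and $F(1+z)$ are comaximal, since $R^{>0}$ is nilpotent. Comparing degrees gives $Sq\,F=F(z)F(1+z)$. Hence
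$$Sq(U(t))=U(t)U(1+t)=U(1)U(t),$$
so $w=U(1)=F(1)$.

Apply this to $X_G\to G$. Then apply it to $X_G\times_GX_G\to X_G$ with its diagonal section, where $F(z)$ is replaced by $F(z+t)$. We obtain
$$U(z)=\sum_i w_i(\gamma_0)z^{k-i},\qquad w(\gamma)=F(1+t).\tag{6}$$
The excess intersection formula and the identity $U(z)\sum_iw_i(N_0)z^{q-i}=z^m$ give, on $X_G$,
$$\mu^*[M]=s_!w_q(N_0)=t^m.\tag{7}$$

**Step 2: $H^*(M)$ has one generator.** Let $A=H^*(G)[t]/(U(t))$. Multiplication by $t$ identifies $A$ with $\ker s^*$. For $a\in H^{>0}(M)$, write $\mu^*a=ta'$ with $a'\in A$.

By (6), $A$ is the cohomology of the flag manifold $\mathbb P(\gamma_0)$. To present it, let $C=\mathbb F_2[u_1,\dots,u_{k-1},v_1,\dots,v_q]$, graded by the subscripts. Let $c_i$ be the degree $i$ part of $(1+\sum u_l)(1+\sum v_l)$. The ring $C$ is free over $\mathbb F_2[c_1,\dots,c_{m-1}]$, and
$$A=\widehat A/(t^m),\qquad \widehat A=C[t]/(c_i-t^i:1\le i\le m-1).$$
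So $\widehat A$ is free over $\mathbb F_2[t]$ and agrees with $A$ in degrees below $m$.

Suppose $a\ne0$ and $0<|a|<m$. Choose $b$ with $ab=[M]$. By (7), $ta'b'=t^{m-1}$ in $\widehat A$, so $a'$ is not a zero divisor in $\widehat A$. Since $(a_1a_2)'=ta_1'a_2'$, two nonzero classes of total degree at most $m$ have nonzero product.

Poincaré duality now shows that (A) applies to a class $b$ of least positive degree $j$. Thus $H^*(M)=\mathbb F_2[b]/(b^{r+1})$, with $m=rj$. Suppose, for a contradiction, that $j\ge2$.

**Step 3: $t^2$ divides $\mu^*b$.** For $r=1$ this follows from (7). Let $r\ge2$. Then $j$ is even, since otherwise $b^2=Sq^1Sq^{j-1}b=0$. So $m$ is even.

Put $\overline C=C/(c_1,\dots,c_{m-2})$ and $y=c_{m-1}$. This ring is free over $\mathbb F_2[y]$ and parametrizes factorizations of $z^{m-1}+y$ into monic polynomials of degrees $k-1$ and $q$. That polynomial is separable once $y$ is inverted. Hence $\overline C[1/y]$ is étale over $\mathbb F_2[y^{\pm1}]$, and $\overline C$ is reduced.

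By (7), $(b')^r=t^{m-r}$ in $\widehat A$. The rings $\widehat A/(t)$ and $\overline C$ agree in degrees at most $m-2$, and $0<m-r\le m-2$. So $b'$ modulo $t$ is nilpotent in $\overline C$, hence zero.

**Step 4: the contradiction.** Restrict to a pencil $B$, and let $\theta$ generate $H^1(B)$. Then $F(z)=z^k(z+\theta)$. Work in
$$H^*(X_B)/(t^2)=\mathbb F_2[\theta,t]/(\theta^{q+1},t^2).$$
All of $\mu^*H^{>0}(M)$ vanishes in this ring. By (6),
$$w(N)=(1+t)^{-k}(1+\theta+t)^{-1},$$
in which $t\theta^i$ has coefficient $k+i+1$.

For $i=q$ this coefficient vanishes, because $N$ has rank $q$. For $i=q-1$ it also vanishes, because $w_q(N)$ is the restriction of the class in $H^*(B\times M)$ dual to the embedded submanifold $X_B$. So $m+1$ and $m$ are both even, a contradiction. ∎

## 4. The topology of the members

In case (iii), hypothesis (iv) follows from Theorem 1(b). Assume now that $q\ge2$ and that (i) or (ii) holds. Let $\Sigma$ be a member through $x$. We prove that $|\pi_1\Sigma|\le2$ and that $\widetilde\Sigma$ is a homotopy sphere. This gives (iv).

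### 4.1. Realizing rotations

Let $\Delta\subset\Sigma$ be a small disc centred at $x$. Let $\mathcal G$ be the group of diffeomorphisms of $\Sigma$ that restrict to orthogonal maps of $\Delta$. A fibrewise tubular neighbourhood of $s(G)$ reduces the structure group of $X_G$ to $\mathcal G$. The homomorphism $\mathcal G\to O(k)$ induces the frame bundle $V_k(\mathbb R^m)\to G$ of $\gamma_0$.

The connecting map $\Omega G\to O(k)$ therefore factors through $\mathcal G$. Consequently, *every based map $T\to SO(k)$ that is null-homotopic in $V_k(\mathbb R^m)$ lifts, up to homotopy, to a based map $\Phi:T\to\mathcal G$.*

Fix $v_0\in\partial\Delta$. Call a prime field $\mathbb F$ *admissible* if there is such a $\Phi$, with $T$ a closed connected $\mathbb F$-oriented $(k-1)$-manifold, whose orbit map
$$T\to\partial\Delta,\qquad t\mapsto\Phi_t(v_0),$$
has nonzero degree in $\mathbb F$.

- If $k$ is even, every prime field other than $\mathbb F_2$ is admissible. The clutching map of $TS^k$ is null-homotopic in $SO(k+1)=V_k(\mathbb R^{k+1})$, and its orbit map has degree $\pm2$.
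- If $m\ge2k$, the identity map of $SO(k)$ lifts. Indeed, all frames of a $k$-plane can be rotated simultaneously to one fixed frame orthogonal to that plane. Restricting to the standard $\mathbb{RP}^{k-1}\subset SO(k)$ shows that $\mathbb F_2$ is admissible.

Choose a lift $x_0\in\widetilde\Sigma$ of $x$, and lift $\Delta$ and $v_0$ accordingly. The group $\mathcal G$ acts on $\widetilde\Sigma$ fixing $x_0$. Its identity component fixes every lift of $x$.

**Lemma 4.1.** $|\pi_1\Sigma|\le2$.

*Proof.* Suppose $x_0,x_1,x_2$ are distinct lifts of $x$, and put $Y=\widetilde\Sigma\setminus\{x_0,x_1\}$. The sphere $\partial\Delta$ meets an arc from $x_0$ to $x_1$ once, so it is nonzero in $H_{k-1}(Y;\mathbb F)$. But applying $\Phi_t$ to a path in $Y$ from $v_0$ to $x_2$ contracts the orbit map in $Y$. So no field is admissible.

This leaves only $(k,m)=(3,5)$. By geometrization and prime decomposition, the end compactification of $\widetilde\Sigma$ is $S^3$, and the action of $\mathcal G$ extends to it. Over the simply connected oriented Grassmannian $G^+$, the structure group reduces to the identity component of $\mathcal G$.

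The associated bundle with fibre $S^3\setminus\{x_0,x_1\}$ is fibre homotopy equivalent to $S(\gamma_0)$, and $x_2$ gives it a section. Thus $\gamma_0$ splits off a trivial line, so $p_1(\gamma_0)$ is a square. However,
$$H^*(G^+;\mathbb Q)=\mathbb Q[e]/(e^4),\qquad p_1(\gamma_0)=-e^2,$$
where $e=e(N_0)$. This is a contradiction. ∎

So $\widetilde\Sigma$ is closed. For $k=2,3$ it is a homotopy sphere, and we are done. For $k\ge4$, put $\Sigma^\circ=\widetilde\Sigma\setminus\operatorname{int}\Delta$. We exploit the orbit maps in $\Sigma^\circ$, in the spirit of Gottlieb [Go].

**Lemma 4.2.** *If $\mathbb F$ is admissible, then $H^*(\widetilde\Sigma;\mathbb F)$ is generated by one element.*

*Proof.* Let $j\ge2$ be the least positive degree with nonzero cohomology. We may assume $j<k$. By the Hurewicz theorem modulo Serre classes, there are a map $\alpha:(S^j,*)\to(\Sigma^\circ,v_0)$ and a class $c\in H^j(\widetilde\Sigma)$ with $\alpha^*c\ne0$.

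By (A), it suffices to exclude a class $b\ne0$ with $0<|b|<k$ and $bc=0$. Given such a class, choose $a$ with $ab$ nonzero in degree $k$. Represent $a,b,c$ by cocycles in $C^*(\Sigma^\circ,\partial\Delta)$. Then $bc=dv$ for a relative cochain $v$. Also $ab=du$ for an absolute cochain $u$ whose restriction generates $H^{k-1}(\partial\Delta)$. The cocycle
$$uc-(-1)^{|a|}av$$
has degree greater than $k$, so it is exact.

Pull all these cochains back by
$$T\times S^j\to\Sigma^\circ,\qquad(t,y)\mapsto\Phi_t(\alpha(y)).$$
The pullbacks of $a,b,c,v$ vanish on $T\times*$. The quotient $(T\times S^j)/(T\times *)$ is a suspension, so its cup products and triple Massey products vanish. Thus $ab=du'$ for a cochain $u'$ vanishing on $T\times*$, and $u'c-(-1)^{|a|}av$ is exact.

Subtracting gives $[u-u']\,[c]=0$. But $[u-u']$ restricts to a nonzero top class of $T$, by admissibility, and $[c]$ is a nonzero multiple of $1\times[S^j]$. Their product is nonzero, a contradiction. ∎

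If $k=4$, Lemma 4.2 over $\mathbb Q$ gives $b_2(\widetilde\Sigma)\le1$. Since $\gamma_0$ is nonorientable, $\mathcal G$ contains an element reversing the orientation of $\widetilde\Sigma$. The signature is therefore zero. So $b_2=0$, and $\widetilde\Sigma$ is a homotopy sphere.

### 4.2. The case $k\ge5$, $m\ge2k$

**The prime 2.** By Lemma 4.2, $H^*(\widetilde\Sigma;\mathbb F_2)=\mathbb F_2[c]/(c^{r+1})$, with $|c|=j\ge2$ and $k=rj$. Suppose $r\ge2$. Apply (B) to the associated $\widetilde\Sigma$-bundle over $G$, and write
$$U(c)=\sum_{i=0}^r u_ic^{r-i},\qquad Sq\,c=c\,(1+\beta_1+\dots+\beta_{j-1}+c).$$
Here $u_0=1$, $u_i\in R^{ij}$ and $\beta_l\in R^l$, where $R=H^*(G)$. Let $R_0\subset R$ be the subring generated by the $u_i$ and $\beta_l$.

Since $cU(c)=0$, the ring $R_0[c]$ is free over $R_0$ on $1,\dots,c^r$. The powers $(Sq\,c)^i$, $0\le i\le r$, form another $R_0$-basis, as one sees modulo the nilpotent ideal $R_0^{>0}$. They also form an $R$-basis of the cohomology of the total space. By (B),
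$$U(c)=\sum_i w(\gamma_0)^{-1}Sq(u_i)\,(Sq\,c)^{r-i}.$$
The coefficient for $i=0$ must lie in $R_0$. So $w(\gamma_0)^{-1}\in R_0$, and hence $w_{k-1}(\gamma_0)\in R_0$.

The generators of $R_0$ have degree less than $j$ or divisible by $j$, and $k-1$ is neither. So $w_{k-1}(\gamma_0)$ is decomposable. This is false, because $R$ agrees with $\mathbb F_2[w_1,\dots,w_k]$ in degrees at most $q$, and $q\ge k$.

Thus $\widetilde\Sigma$ is a mod 2 homology sphere, and hence a rational homology sphere.

**Odd primes.** Suppose $\widetilde\Sigma$ is not an $\mathbb F_p$-homology sphere. Let $j\ge2$ be its first positive degree with nonzero mod $p$ homology. This homology comes from torsion, so $H^j$ and $H^{j+1}$ are both nonzero. By duality, $j+1\le k-2$. For even $k$ this contradicts Lemma 4.2.

Let $k$ be odd. We use Pontryagin algebras over $\mathbb F_p$. The algebra $H_*(\Omega\,\partial\Delta)$ is free on a class $\omega$ of degree $k-2$.

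*The image of $\omega^2$ in $H_*(\Omega\Sigma^\circ)$ is central.* The lift $\Phi$ of the identity of $SO(k)$ gives a map $\mathrm{Spin}(k)\times\Sigma^\circ\to\Sigma^\circ$ that is the identity on the second factor. Looping it shows that the orbit map sends $H_*(\Omega\,\mathrm{Spin}(k))$ into the centre. So it suffices to lift $\omega^2$ along
$$\Omega\,\mathrm{Spin}(k)\to\Omega V\to\Omega S^{k-1},\qquad V=V_2(\mathbb R^k).$$

The manifold $V$ is 2-connected and has the mod $p$ homology of $S^{2k-3}$. Thus $H_*(\Omega V)$ lies in even degrees. The Wang sequence of $\Omega V\to\Omega S^{k-1}\to S^{k-2}$ shows that $\omega^2$ lifts to $\Omega V$. The fibre $\Omega\,\mathrm{Spin}(k-2)$ of the first map also has homology only in even degrees [Bo]. So its Serre spectral sequence collapses, and $\omega^2$ lifts to $\Omega\,\mathrm{Spin}(k)$.

*The image of $\omega^2$ is not central.* Choose a class $a\ne0$ of odd degree $i\in\{j,j+1\}$, and a class $b$ with $ab$ nonzero in degree $k$. They define a map $\widetilde\Sigma\to K\times K'$, where $K=K(\mathbb Z/p,i)$ and $K'=K(\mathbb Z/p,k-i)$.

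The pair $(K\times K',K\vee K')$ is $(k-1)$-connected. After a homotopy, the map therefore restricts to $f:\Sigma^\circ\to K\vee K'$. Since $ab\ne0$, the relative Hurewicz theorem shows that $f|_{\partial\Delta}$ is a unit multiple of the Whitehead product of the two generators.

The algebra $H_*(\Omega(K\vee K'))$ is the free product of $H_*(\Omega K)$ and $H_*(\Omega K')$ [Le]. Let $\xi$ and $\zeta$ be the bottom positive-degree classes of the two factors. The degree of $\xi$ is even and $p$ is odd, so $\xi^2\ne0$. By Samelson's theorem [Sa], $\Omega f$ sends $\omega$ to a unit multiple of $[\xi,\zeta]=\xi\zeta-\zeta\xi$.

Since $i\le2j-1$, the homology suspension $H_{i-1}(\Omega\Sigma^\circ)\to H_i(\Sigma^\circ)$ is onto. Hence the image of $(\Omega f)_*$ contains $\xi+\zeta'$ for some $\zeta'\in H_*(\Omega K')$. By centrality, this element commutes with $[\xi,\zeta]^2$. Separating terms by their degree in the first free factor gives
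$$\xi\,[\xi,\zeta]^2=[\xi,\zeta]^2\,\xi.$$
Every word on the right ends in the first factor. On the left, the words ending in the second factor sum to
$$\xi^2\zeta\xi\zeta-\xi\zeta\xi^2\zeta\ne0.$$
This is a contradiction.

So $\widetilde\Sigma$ is a homotopy sphere, and (iv) holds. Propositions 3.2 and 3.3, together with the generalized Poincaré conjecture for the members, complete the proof of Theorem 2. ∎
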